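\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\G}{\operatorname{G}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\CH}{\operatorname{CH}}
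\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\sn}[1]{\langle #1\rangle}

\title{Triple lines on an arbitrary smooth cubic fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every smooth cubic fourfold $X\subset\PP^5$ we determine the irreducible components of the locus $V$ of triple lines, together with their multiplicities in the class $21\cc_2(\cU_F)$. Planes, Eckardt points and cyclic structures of $X$ contribute one component each. Unless $X$ is the Fermat cubic there is exactly one more, and it is of general type. In particular $V$ is irreducible if and only if $X$ contains no plane and is not cyclic. For every such cubic we describe the singularities of $V$, and we show that the Fano variety of lines contains 3780 singular rational curves of degree three, counted with multiplicity.
\end{abstract}

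\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a smooth complex cubic fourfold $X=\{f=0\}\subset\PP^5$, with variety of lines $F\subset\G(2,6)$, tautological subbundle $\cU_F$ and Pl\"ucker class $H$. A line $\ell\subset X$ is a \emph{triple line} if there is a plane $\Pi\supset\ell$ with $X\cap\Pi=3\ell$ or $\Pi\subset X$. The second alternative makes the condition closed, and it does not occur when $X$ is general. We write $V\subset F$ for the locus of triple lines, $\tV$ for the scheme of pairs $(\ell,\Pi)$, and $S\subset F$ for the surface of lines of second type.

Gounelas and Kouvidakis \cite[Theorems A and B]{gk1} studied $V$ as the fixed locus of the Voisin map. For \emph{general} $X$ they proved that it is an irreducible surface of general type and of class $21\cc_2(\cU_F)$, with 3780 singular points, and that $S\cap V$ is an irreducible nodal curve. For \emph{very general} $X$ they deduced that $F$ contains 3780 nodal rational curves of primitive class (see also \cite{no}). The invariants of $\tV$ were computed in \cite{gk2,mboro}, again for general $X$. Loci of this kind can break up badly on special cubics: on the Fermat cubic $S$ has 55 components \cite{gk3}.

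Our aim is to describe $V$ with no genericity assumption. There are three visible sources of surfaces of triple lines.
\begin{itemize}
\item A plane $P\subset X$ gives the dual plane $P^\vee\subset F$.
\item An \emph{Eckardt point} $e\in X$, that is, the vertex of a hyperplane section which is a cone, gives the cubic surface $F_e$ of lines through $e$.
\item If $f=x_0^3+g(x_1,\dots,x_5)$ in some coordinates, we call $X$ \emph{cyclic} and $x=[1:0:\dots:0]$ a \emph{Galois point}. It gives the Fano surface $F(T_x)$ of the threefold $T_x=X\cap\{x_0=0\}$.
\end{itemize}
We prove that these are the only ways in which $V$ can become reducible.

\begin{thmA}
Let $X$ be any smooth cubic fourfold. The irreducible components of $V$ are the surfaces $P^\vee$, $F_e$, $F(T_x)$ and, unless $X$ is the Fermat cubic, exactly one further surface $V_0$. The surface $V_0$ is of general type, and the canonical map of a smooth model is birational. With $[V_0]=0$ for the Fermat cubic, we have
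\[
[V_0]+\sum_P[P^\vee]+2\sum_e[F_e]+\sum_x[F(T_x)]=21\cc_2(\cU_F)\quad\text{in }\CH^2(F).
\]
In particular, $V$ is irreducible if and only if $X$ contains no plane and is not cyclic.
\end{thmA}

If one insists on $X\cap\Pi=3\ell$ and takes the closure, the only change is that the planes $P^\vee$ disappear from the list of components.

The description of the singularities and the count of rational curves extend to the whole range in which $V$ is irreducible.

\begin{thmB}
Let $X$ be a smooth cubic fourfold which contains no plane and is not cyclic.
\begin{enumerate}
\item $\tV$ is the normalisation of $V$. It has at most $A_n$ singularities, and $K_{\tV}=3H$ is ample.
\item The singular points of $V$ are isolated and non-normal. They are in bijection with the singular integral curves of degree three in $F$, and the cuspidal curves correspond to the singular points of $\tV$.
\item These curves are parametrised by a finite determinantal scheme of length $3780$.
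\item $S\cap V$ is a connected curve, the support of a Cartier divisor on $S$ of numerical class $6H$.
\end{enumerate}
\end{thmB}

A cyclic cubic always has infinitely many such curves (Remark \ref{rem:sharp}). We do not claim that $S\cap V$ remains irreducible or nodal on special cubics.

Following Mboro \cite{mboro}, we pass to the cubic fivefold $Y=\{t^3+f=0\}\subset\PP^6$. Its Fano scheme of planes $\Sigma$ is an \'etale triple cover of $\tV$ away from the planes of $X$. For an Eckardt point $e\in Y$, the planes through $e$ form a smooth surface $\Sigma_e\subset\Sigma$. Both theorems rest on the following.

\begin{thmC}
Let $X$ be any smooth cubic fourfold.
\begin{enumerate}
\item An irreducible curve in $\Sing\Sigma$ either lies on some $\Sigma_e$, or consists of the planes of $Y$ through a fixed line of $X$.
\item Besides the $\Sigma_e$, the surface $\Sigma$ has no component if $X$ is the Fermat cubic, and exactly one component $\Sigma_0$ otherwise.
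\end{enumerate}
\end{thmC}

For an arbitrary smooth cubic fivefold, Collino \cite{collino} identified the singular points of the scheme of planes and proved it connected, and Liu \cite{liu} showed that it is a reduced surface with hypersurface singularities. The cones over cuspidal cubics behind Theorem B appear in Zhang's work on higher triple lines \cite{zhang}.

Section \ref{sec:planes} proves part (1) of Theorem C. The key step is a residue computation, which shows that the planes in a curve of singular points have a point in common. Section \ref{sec:components} proves part (2), by removing the $\Sigma_e$ one at a time with the help of the Hodge index theorem. Section \ref{sec:V} deduces Theorems A and B.

\section{Background and Notation}\label{sec:background}

We do not distinguish a projective linear space from the underlying vector space, nor a point from a vector representing it. Projective bundles parametrise one-dimensional subspaces.

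Let $g$ be a cubic form on a vector space $E$, defining a smooth hypersurface. We write $xyz$ for the symmetric trilinear form with $xxx=g(x)$, and $xy\in E^\vee$ for the linear form $z\mapsto xyz$. Smoothness means that $x^2\neq0$ for $x\ne0$. Hence $x\mapsto x^2$ is a finite map of projective spaces. Also, if $uw=0$ with $u,w\neq0$, then $u^2$ and $w^2$ are independent.

For a line $k$, the kernel of $\Sym^2k\to E^\vee$ contains no non-zero square. So it is either zero, or spanned by $uw$ for a basis $u,w$ of $k$ which is unique up to order and scaling. A line on the cubic is of \emph{first type} in the former case and of \emph{second type} in the latter.

The \emph{rank} of a point $x$ is the rank of the map $y\mapsto xy$, whose kernel we denote by $K_x$. Ranks are additive for sums of forms in separate variables. The points of rank one are the Galois points, and they do not lie on the cubic. The points of rank two on the cubic are the Eckardt points (for a plane cubic, the flexes). At an Eckardt point $e=[1:0:\dots:0]$ the form can be written as $x_0^2x_1+g_1(x_1,x_2,\dots)$, so it is preserved by the reflection $x_0\mapsto-x_0$. The tangent hyperplane section at $e$ is the cone over the smooth cubic $T_e$ cut out in $\PP(K_e)=\{x_0=x_1=0\}$.

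From now on $X\subset\PP(W)$ is a smooth cubic fourfold, $\hW=W\oplus\CC o$, and $t$ is the coordinate dual to $o$. Products refer to the form $t^3+f$, so $oW=0$ and $o^2=t$. The deck group $\ZZ/3$ acts on $Y$ by scaling $t$. Since $Y$ is smooth, it contains no $\PP^3$. By additivity of ranks, the Eckardt points of $Y$ are those of $X$, together with three points above each Galois point $x$ of $X$. For the latter, $T_e=T_x$. In both cases $\Sigma_e\cong F(T_e)$, where $T_e\subset Y$ is a smooth cubic threefold.

We use the following known results. Here and below $\cc_2=\cc_2(\cU_F)$ and $\cQ_F=W/\cU_F$.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[Proposition 1.8]{collino}, \cite[Th\'eor\`eme 2.1]{dm})} The scheme of planes on a cubic of dimension at least five is non-empty and connected.
\item \textup{(\cite{cg})} The lines on a smooth cubic threefold form a smooth irreducible surface, and those of second type form a non-empty curve.
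\item \textup{(\cite[Chapters 2 and 6]{huybrechts}, \cite[\S2]{gk1})} $F$ is a smooth fourfold with $K_F=0$, $H^4=108$, $H^2\cc_2=45$ and $\cc_2^2=27$. The degeneracy locus $S$ of $\Sym^2\cU_F\to\cQ_F^\vee$ has pure dimension two and class $5(H^2-\cc_2)$.
\item \textup{(\cite{segre}, \cite[Chapter 9]{dolgachev})} A line on a smooth cubic surface contains at most two Eckardt points. A smooth cubic surface with more than six Eckardt points is the Fermat surface (18 points), another cyclic surface (9 points), or the Clebsch surface (10 points).
\end{enumerate}
\end{theorem}

The Eckardt points of the Clebsch surface are the roots of $A_4$ up to sign, so at most six of them are coplanar.

\section{Planes in the Cyclic Cover}\label{sec:planes}

For $P\in\Sigma$ and $y\in\hW$, let $q_y$ be the conic $x\mapsto xxy$ on $P$. It depends only on $y$ modulo $P$. These conics form a base point free system $I_P\subset\Sym^2P^\vee$, so $\dim I_P$ is $3$ or $4$. We call $P$ \emph{special} if $\dim I_P=3$. In that case there is a vector $v\notin P$ with $q_v=0$, unique up to scaling and modulo $P$, and we define
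\[
L\in P^\vee,\qquad L(x)=xvv.
\]
The first assertions of the next proposition are in \cite{collino,liu}. We include a proof because we need the tangent cones.

\begin{proposition}\label{prop:local}
The scheme $\Sigma$ is reduced of pure dimension two, and it is singular exactly at the special planes. At a special plane $P$ it is a hypersurface in a smooth threefold, with tangent space $P^\vee\otimes v$. Moreover:
\begin{enumerate}
\item If $L\neq0$, then $\Sigma$ has at $P$ either an $A_n$ singularity or two smooth sheets meeting transversally.
\item If $L=0$, then $P$ is a triple point. The projectivised tangent cone is a plane cubic with at most nodes, located at the $\lambda\in P^\vee$ with $\lambda^2\in I_P$. There are finitely many triple points.
\item Each branch of a curve in $\Sing\Sigma$ is smooth. At a triple point, distinct branches are tangent to distinct nodes. If $\Sigma$ is analytically reducible at a triple point, there are at least two such branches.
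\end{enumerate}
\end{proposition}

\begin{proof}
Put $R=\Sym P^\vee/(I_P)$. The scheme $\Sigma$ is cut out by ten equations in the twelve-dimensional $\G(3,\hW)$. Their differential is
\[
P^\vee\otimes\hW/P\to\Sym^3P^\vee,\qquad\lambda\otimes y\mapsto3\lambda q_y,
\]
with cokernel $R_3$. Three general members of $I_P$ form a regular sequence, whose quotient is Gorenstein with Hilbert function $(1,3,3,1)$. If $\dim I_P=4$, then $R$ is a proper quotient of this ring. So $R_3=0$, and $\Sigma$ is a smooth surface at $P$.

Let $P$ be special, so that $R$ is Gorenstein with $R_3\cong\CC$. Write a nearby plane as the graph of $\lambda\otimes v+\psi$, where $\psi$ takes values in a complement of $P+\sn v$. Nine of the equations express $\psi$ as a function of $\lambda$. It vanishes to order at least two, and to order at least three if $L=0$. The remaining equation takes values in $R_3$ and reads
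\[
3[L\lambda^2]+O(\lambda^3),\qquad\text{or}\qquad (vvv)[\lambda^3]+O(\lambda^4)\quad\text{if }L=0.
\]
In the second case $vvv\neq0$, because $Y$ contains no $\PP^3$.

For $0\ne h\in P^\vee$, the kernel of the quadratic form $[h\lambda^2]$ is $\{\lambda:h\lambda\in I_P\}$. It has dimension at most one, since otherwise $I_P$ would have a base point on $h=0$. So this form has rank at least two. Taking $h=L$ gives (1).

The cubic $[\lambda^3]$ is non-zero, and it is singular at $h$ exactly when $h^2\in I_P$. Its Hessian there is a non-zero multiple of $[h\lambda^2]$, so the singularity is a node. In both cases the tangent cone is reduced, hence so is $\Sigma$.

Now blow up a triple point, and let $s$ be a local equation of the exceptional plane. The strict transform of $\Sigma$ is smooth at the smooth points of the cubic. At a node it has an equation $xy=\varphi(s)$, by the Morse lemma with parameters. So its singular locus there is at most the curve $x=y=0$, which is transversal to the exceptional plane and consists of double points. If $\Sigma$ is analytically reducible, the cubic splits accordingly into a line and a conic, and $\varphi\equiv0$ at both of their intersection points. This proves (2) and (3).
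\end{proof}

A plane contained in $X$ is special, with $v=o$ and $L=0$. So it is a triple point.

\begin{lemma}\label{lem:arc}
Let $P(s)$ be an arc of special planes with non-zero tangent vector $\lambda\otimes v$. Then $\lambda L\in I_P$, and $L$ vanishes to order exactly one at each triple point.
\end{lemma}

\begin{proof}
A section $x$ of $P(s)$ satisfies $x'\equiv\lambda(x)v$ modulo $P$. Differentiating $xyv=0$ for sections $x,y$ gives $q_{v'}=-2\lambda L$. At a point where $L=0$ it follows that $v'\in P+\sn v$, and then $(xvv)'=\lambda(x)\,vvv$.
\end{proof}

\begin{lemma}\label{lem:cone}
Suppose that a line $k$ lies in infinitely many planes of $Y$. Then these planes form a smooth plane cubic $E_k\subset\Sing\Sigma$, and the triple points on $E_k$ are its nine flexes. If $k\subset X$, then at least one and at most three of these planes lie in $X$. If $k\not\subset X$, then $k$ contains an Eckardt point of $X$.
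\end{lemma}

We call the curves $E_k$ \emph{cone curves}.

\begin{proof}
The planes lie in $M=(kk)^\perp$, which has dimension $4$ or $5$. As $Y$ contains no $\PP^3$, we have $\dim M=5$ and the cubic threefold $Y\cap\PP(M)$ is integral. It is therefore a cone with vertex $k$ over a plane cubic $E_k\subset\PP(M/k)$. At a singular point $P$ of $E_k$ we would have $q_y=0$ for all $y\in M$, contradicting $\dim I_P\geq3$. So $E_k$ is smooth. Each $P\in E_k$ is special, with $P+\sn v$ the cone over the tangent line, and $L=0$ exactly at the flexes.

If $k\subset X$, then $o\in M$, so $t=0$ defines a line in $\PP(M/k)$. If $k\not\subset X$, then $o\notin M$, so $M$ projects isomorphically onto a hyperplane of $W$. On $M$ both $t^3+f$ and $t^3$ are invariant under translation by $k\cap W$, hence so is $f$. Thus $k\cap W$ is an Eckardt point of $X$.
\end{proof}

\begin{lemma}\label{lem:vertex}
Let $D\subset\Sing\Sigma$ be an irreducible curve whose planes all contain a point $e$. Then $D$ is a cone curve or $e$ is an Eckardt point of $Y$.
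\end{lemma}

\begin{proof}
Along a general arc of $D$ put $k=\ker\lambda$. This line contains $e$. If $k$ is constant then $D=E_k$, so assume that it moves.

Since $0\neq\lambda L\in I_P$, the line $k$ is of second type, say $k=\sn{u,w}$ with $uw=0$. Write $e=au+bw$. The point $au-bw$ has the same square as $e$, so it belongs to a fixed finite set. As $k$ moves, this forces $ab=0$. Hence $k=\sn{e,\gamma}$ for a non-constant arc $\gamma$ in $\PP(K_e)$. Since $\lambda(\gamma)=0$, we get $P=\sn{e,\gamma,\gamma'}$.

The arc $\gamma$ does not span a line, because $P$ moves. It does not span a plane, because $Y$ contains no $\PP^3$. Suppose that it spans a $\PP^3$. Its tangent lines lie on the cubic surface $Y\cap\PP^3$, and differentiation gives $\gamma\gamma\gamma^{(i)}=0$ for $i\leq3$. So the surface is singular along $\gamma$. It then contains the secants of $\gamma$, which are Zariski dense in $\PP^3$, a contradiction. Therefore $\dim K_e\geq5$, and $e$ is an Eckardt point.
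\end{proof}

\begin{proposition}\label{prop:common}
The planes of any irreducible curve $D\subset\Sing\Sigma$ have a point in common.
\end{proposition}

\begin{proof}
\emph{Step 1: a canonical point in each plane.} Let $\tD$ be the normalisation of $D$. The line $\ell=P\cap W$, defined when $P\not\subset X$, extends to a family of lines over all of $\tD$. Since $t^2=q_o$, the square of an equation of $\ell$ lies in $I_P$ at every point of $\tD$. So $\ell$ is always of second type, and locally it has a holomorphic basis $u,w$ with $uw=0$.

The space $PP\subset\hW^\vee$ is dual to $I_P$. The annihilator in $PP$ of the above square has dimension two and contains $\ell P$, so $\ell P=\sn{u^2,w^2}$. Consequently there is a unique point $p\in P\setminus\ell$ with
\[
wp\in\sn{u^2},\qquad up\in\sn{w^2},
\]
and it varies holomorphically on $\tD$. If no plane of $D$ lies in $X$, then $p$ maps the complete curve $\tD$ to the affine space $\{t\neq0\}$. It is then constant, and we are done.

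\emph{Step 2: a moving frame near a plane of $X$.} Consider a branch of $D$ at a plane $P_0\subset X$. The deck group acts on $T_{P_0}\Sigma=P_0^\vee\otimes o$ by non-trivial scalars. By Proposition \ref{prop:local}(3), the branch is smooth and stable under this action. So we can choose $u,w$ to be invariant and write $p=n+so$, with $n$ an invariant $W$-valued function. The tangent vector of the branch is non-zero and $t$ vanishes on $\ell$, so $s$ is a local parameter. Thus $u,w,n$ are holomorphic in $s^3$, and $nnn=-s^3$.

For $s\neq0$ put $m=n/s$, so that $P=\sn{u,w,o+m}$. Then
\begin{equation}\label{eq:rel}
uw=0,\qquad wm=\alpha u^2,\qquad um=\beta w^2,
\end{equation}
where $\alpha$ and $\beta$ have at most simple poles at $s=0$. The vectors $u$, $w$ and $s^2m'=-n+sn'$ are holomorphic and independent near $s=0$. In particular we may take $v=m'$ for $s\ne0$. The derivatives $u',w'$ are $O(s^2)$ and lie in $(P+\sn v)\cap W=\sn{u,w,v}$. After multiplying $u$ and $w$ by units, we therefore have
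\[
u'=\mu v+aw,\qquad w'=\nu v+bu,
\]
with $a,b$ holomorphic and $\mu,\nu=O(s^4)$. From $nnn=-s^3$, $nnn'=-s^2$ and $n'=O(s^2)$ we get
\begin{equation}\label{eq:asym}
mvv=s^{-2}+O(s),\qquad vvv=-2s^{-3}+O(1).
\end{equation}
Differentiating the three relations \eqref{eq:rel} gives
\begin{equation}\label{eq:diff}
\begin{aligned}
xv&=-bu^2-aw^2, & x&=\nu u+\mu w,\\
y_1v&=\alpha'u^2-b\beta w^2,\qquad & y_1&=\nu m+w-2\alpha\mu u,\\
y_2v&=\beta'w^2-a\alpha u^2, & y_2&=\mu m+u-2\beta\nu w.
\end{aligned}
\end{equation}
Evaluating at $v$ shows that $xvv=y_1vv=y_2vv=0$. Since $mvv\neq0$, the vectors $x,y_1,y_2$ are dependent. Computing their determinant, we find
\begin{equation}\label{eq:det}
\mu\nu+\alpha\mu^3+\beta\nu^3=0.
\end{equation}

If $\mu\equiv\nu\equiv0$, then $\ell$ is constant. If $\mu\equiv0\not\equiv\nu$, then $\beta\equiv0$, and the first and last equations of \eqref{eq:diff} give $a\equiv0$. So $u$ is constant. The case $\nu\equiv0$ is symmetric. It remains to exclude $\mu\nu\not\equiv0$.

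\emph{Step 3: a residue.} Put $\xi=\alpha\mu^2/\nu$ and $\eta=\beta\nu^2/\mu$. Then $\xi+\eta=-1$ by \eqref{eq:det}, and $\xi\eta=\alpha\beta\mu\nu$ vanishes at $0$. So both functions are holomorphic, and by symmetry we may assume $\xi(0)=0$ and $\eta(0)=-1$. In particular
\begin{equation}\label{eq:ord}
\ord\mu=\ord\beta+2\ord\nu.
\end{equation}
Put $\rho=\eta-\xi$, so that $\rho(0)=-1$ and $\mu y_1-\nu y_2=\rho x$. Comparing the coefficients of $w^2$ in \eqref{eq:diff} gives $\rho a=\mu\beta b+\nu\beta'$. Hence
\begin{equation}\label{eq:a}
\frac{\nu a}{\mu}=\frac{\eta}{\rho}\,\frac{\beta'}{\beta}+\frac{\nu\beta b}{\rho}=\frac{\ord\beta}{s}+O(1).
\end{equation}

Since $xvv=y_1vv=0$, there is a meromorphic function $\varepsilon$ with
\[
uvv=\mu\varepsilon,\qquad wvv=-\nu\varepsilon,\qquad mvv=-\rho\varepsilon.
\]
Differentiating $uuv=wwv=0$ gives $uuv'=-2\mu^2\varepsilon$ and $wwv'=2\nu^2\varepsilon$. Using the formulas for $u'$, $w'$ and $xv$, we obtain
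\begin{align*}
x'vv&=\varepsilon(\nu'\mu-\mu'\nu-\nu^2a+\mu^2b)+2\mu\nu\,vvv,\\
2xvv'&=4\varepsilon(\mu^2b-\nu^2a).
\end{align*}
The sum of these is $(xvv)'=0$. Dividing by $\mu\nu\varepsilon$,
\[
\frac{\nu'}{\nu}-\frac{\mu'}{\mu}-5\,\frac{\nu a}{\mu}+5\,\frac{\mu b}{\nu}+2\,\frac{vvv}{\varepsilon}=0.
\]
The fourth term is holomorphic by \eqref{eq:ord}, and the last has residue $-4$ by \eqref{eq:asym}. Taking residues and using \eqref{eq:ord} and \eqref{eq:a}, we get
\[
\ord\nu+6\ord\beta+4=0.
\]
This is impossible, because $\ord\nu\geq4$ and $\ord\beta\geq-1$.
\end{proof}

Theorem C(1) follows from Proposition \ref{prop:common} and Lemmas \ref{lem:vertex} and \ref{lem:cone}.

\section{The Components of the Surface of Planes}\label{sec:components}

Each $\Sigma_e$ is a component of $\Sigma$ and determines $e$, so $Y$ has finitely many Eckardt points. Let $\Sigma'$ be the union of the other components. We will repeatedly use two consequences of Proposition \ref{prop:local}. First, the intersection of two components of $\Sigma$ is empty or of pure dimension one. Second, $\Sigma$ has exactly two sheets at the general point of a curve in $\Sing\Sigma$.

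For an Eckardt point $e\in Y$ put $M_e=\Sigma_e\cap\Sing\Sigma$. The cone curves in $\Sigma_e$ are the $E_{\sn{e,u}}$, where $u$ is an Eckardt point of $T_e$. Such a point $u$ need not be an Eckardt point of $Y$. For the singular points of the curve in the next lemma compare \cite{bb}, and for its elliptic components compare \cite{roulleau}.

\begin{lemma}\label{lem:Me}
The set $M_e$ is the curve of lines of second type on $T_e$. It is nodal, and its nodes are the triple points of $\Sigma$ lying on $\Sigma_e$. On the surface $\Sigma_e$, a cone curve has self-intersection $-3$, and every other component of $M_e$ has positive self-intersection.
\end{lemma}

\begin{proof}
Write $K=K_e$ and $P=\sn{e,\ell}$ with $\ell\subset T_e$. We have $PP=\sn{e^2}+\ell\ell$. All these forms vanish at $e$, and $e^2$ is the equation of $\sn e+K$. So $P$ is special if and only if $\ell\ell$ restricts to a two-dimensional space of forms on $K$. This is the first claim. The second follows from Proposition \ref{prop:local}, since $\Sigma_e$ is smooth and, at a triple point, its tangent plane gives a line meeting the residual conic in two distinct points.

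In the rest of the proof, products are regarded as forms on $K$. Let $D$ be a component of $M_e$. Its normalisation is immersed in $\Sigma_e$. Pass to a connected \'etale cover $\tD$ of it on which $\ell=\sn u\oplus\sn w$ with $uw=0$. Put $d=\deg\ell^\vee>0$ and $\kappa=\deg K_{\tD}$.

We can take $v\in K$. It spans the kernel of $K/\ell\to\Sym^2\ell^\vee$. The image of this map is $\sn{u^{*2},w^{*2}}$, of degree $2d$, so $\deg\sn v=-d$. Thus the tangent bundle $\ell^\vee\otimes\sn v$ of $\Sigma_e$ has degree $-d$ on $\tD$, and the normal bundle of the immersion has degree $\kappa-d$. For a cone curve this gives $D^2=-3$. For the other components it suffices to show that $\kappa>d$.

Let $\lambda\otimes v$ be the tangent vector. Both $\lambda$ and $L$ vanish at $e$, and a member of $I_P$ vanishing at $e$ equals $q_y$ for some $y\in K$. So Lemma \ref{lem:arc} gives $\lambda(u)L(w)+\lambda(w)L(u)=0$, that is,
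\[
L=\varepsilon\bigl(\lambda(u)u^*-\lambda(w)w^*\bigr).
\]
Here $\varepsilon$ is a section of $\sn v^{-3}\otimes K_{\tD}^{-1}$, which vanishes simply at the triple points and nowhere else. So $\tD$ has $3d-\kappa$ points lying over triple points. At each of them $\lambda^2\in I_P$, hence $\lambda(u)\lambda(w)=0$. But $\lambda(u)\lambda(w)$ is a section of $\det\ell^\vee\otimes\sn v^2\otimes K_{\tD}^2$, of degree $2\kappa-d$. If this section is non-zero, then $3d-\kappa\leq2\kappa-d$, so $\kappa\geq4d/3>d$.

Otherwise, say $\lambda(u)\equiv0$. Locally we can arrange $u'=aw$ and $v=w'$. Differentiating $uw=0$ gives $uv=-aw^2$. Hence $uvv=0$, and so $wvv\not\equiv0$. Since $wwv'=-2wvv$, we find
\[
0=(uvv)'=a\,wvv-2a\,wwv'=5a\,wvv.
\]
So $u$ is constant, and $D$ is a cone curve.
\end{proof}

We say that $Y$ is \emph{split} if $\hW=N\oplus N'$, with $\dim N=3$, in such a way that the equation of $Y$ is the sum of a form $c$ on $N$ and a form $g$ on $N'$.

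\begin{lemma}\label{lem:three}
If $Y$ is not split, then at most three planes of a cone curve $E_k$ contain an Eckardt point of $Y$ outside $k$.
\end{lemma}

\begin{proof}
Among four points of $E_k$, some three are not collinear. Eckardt points outside $k$ in these three planes span a plane $N$ with $Y\cap\PP(N)\cong E_k$, and they are flexes of this smooth cubic. Their reflections $\sigma_1,\sigma_2,\sigma_3$ preserve $N$ and act trivially on $\hW/N$.

On the plane cubic, $\sigma_1\sigma_2$ and $\sigma_1\sigma_3$ are translations by a basis of the $3$-torsion. By the Heisenberg relation, their commutator acts on $N$ as a primitive cube root of unity. The commutator is therefore diagonalisable, with eigenspaces $N$ and a fixed complement $N'$. It preserves the equation of $Y$, so this equation has no mixed terms.
\end{proof}

\begin{proposition}\label{prop:nonsplit}
If $Y$ is not split, then $\Sigma'$ is non-empty and irreducible.
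\end{proposition}

\begin{proof}
We first show that $\Sigma'$ is non-empty and connected. Start with $\Sigma$, which is connected, and discard the components $\Sigma_e$ one at a time. When $\Sigma_e$ is discarded, let $M$ be its intersection with the union of the remaining components. It is enough to show that $M$ is non-empty and connected.

The curve $M$ is obtained from $M_e$ by omitting the components $\Sigma_e\cap\Sigma_{e'}=E_{\sn{e,e'}}$ for which $\Sigma_{e'}$ was discarded earlier. Any cone curve $E_k\subset M_e$ passes through nine nodes of $M_e$. If the other branch at such a node $P$ has been omitted, then $P$ contains an Eckardt point $e'$ of $Y$, and $e'\notin k$ because $E_k$ is smooth. By Lemma \ref{lem:three}, at least six of these nine branches belong to $M$.

It follows that $M\neq\emptyset$, and that $E_k\cdot M\geq-3+6>0$ whenever $E_k\subset M$. Any other component $D$ of $M$ has $D\cdot M\geq D^2>0$ by Lemma \ref{lem:Me}. So each connected component of $M$ has positive self-intersection, and $M$ is connected by the Hodge index theorem.

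Suppose now that two distinct components of $\Sigma'$ meet along an irreducible curve $D$. They account for both sheets along $D$, so $D$ lies on no $\Sigma_e$. By Theorem C(1), $D=E_k$ for a line $k\subset X$, which contains no Eckardt point. By Lemmas \ref{lem:cone} and \ref{lem:three}, one of the nine triple points $P\in E_k$ neither lies in $X$ nor contains an Eckardt point of $Y$.

As $\Sigma$ is reducible at $P$, there is a second branch of $\Sing\Sigma$ through $P$. It lies on no $\Sigma_e$, so it belongs to a cone curve $E_{k'}$ with $k'\subset P\cap X=k$. This contradicts the smoothness of $E_k$.
\end{proof}

For the rest of this section $Y=\{c+g=0\}$ is split. Let $B\subset\PP(N')$ be the cubic surface $g=0$. Each line $k\subset B$ gives a cone curve
\[
E_k=\{\sn{z,k}: z\in\PP(N),\ c(z)=0\}.
\]
If $B$ is not the Fermat surface, then some line of $B$ contains at most one Eckardt point, since otherwise there would be $27\cdot2/3=18$ such points.

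Each flex $e$ of $c$ is an Eckardt point of $Y$. Choose $0\neq\hat e\in N$ with $e\hat e=0$. Then $K_e=\sn{\hat e}\oplus N'$ and, after scaling $\hat e$, we have $T_e=\{\sigma^3+g=0\}$, where $\sigma$ is dual to $\hat e$. Let $M_e^\circ$ be the union of the components of $M_e$ which are not cone curves.

\begin{lemma}\label{lem:Mcirc}
Let $e$ be a flex of $c$. Then $M_e^\circ$ is empty if $B$ is the Fermat surface, and is an irreducible curve otherwise.
\end{lemma}

\begin{proof}
Let $\Gamma\in|\OO_B(4)|$ be the curve cut out by the Hessian of $g$. Let $\Gamma^\circ$ be obtained from it by omitting the plane sections $B\cap\PP(K_y)$, for $y$ a Galois point of $B$. We first prove the statement for $\Gamma^\circ$ in place of $M_e^\circ$.

For the Fermat surface, $\Gamma^\circ$ is empty. Suppose that $g=y_0^3+c_1$, with $c_1$ not a Fermat cubic. Then the Hessian of $c_1$ is a smooth plane cubic, and $\Gamma^\circ$ is a cyclic triple cover of it, totally ramified at nine points. So $\Gamma^\circ$ is irreducible.

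Suppose that $B$ is not cyclic. At a point $p\in\Gamma$ of rank three, with $K_p=\sn y$, the differentials of $g$ and of its Hessian are proportional to $p^2$ and $y^2$. These are independent, so $\Gamma$ is smooth at $p$. At an Eckardt point $p$, the tangent cone of $\Gamma$ is the Hessian of the smooth binary cubic $g|_{K_p}$, so $\Gamma$ has a node.

If $\Gamma$ were reducible, it would thus have a component $\Gamma_1$ of degree $d\leq6$ meeting the rest in $4d-\Gamma_1^2$ Eckardt points. This number is $5$ for a line, $8$ for a conic, $9$ for a plane cubic and $11$ for a twisted cubic. For $4\le d\le6$ it is at least $4d-d^2/3>10$. All cases contradict Theorem \ref{thm:known}(4) and the remark following it.

Now let $\ell$ be a general member of a component of $M_e^\circ$. The point $p=\ell\cap\{\sigma=0\}\in B$ is not constant, so it is not an Eckardt point. The square $\sigma^2|_\ell$ lies in the pencil $\sn{u^{*2},w^{*2}}$, so we may assume $p=u$. Write $w=a\hat e+y$ with $y\in N'$. Then $py=0$ and $a^3+g(y)=0$. So $p\in\Gamma$ and $K_p=\sn y$, and $p$ determines $\ell$ up to the action of $\ZZ/3$ on $\sigma$. The point $y$ is not a Galois point, since otherwise $w$ would be constant. Hence every component of $M_e^\circ$ dominates $\Gamma^\circ$, and any two are conjugate under $\ZZ/3$. This settles the Fermat case.

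In the other cases, choose a line $k\subset B$ with at most one Eckardt point. The plane $\sn{e,k}$ is a flex of $E_k$, hence a node of $M_e$. At most one of its two branches is a cone curve. Both branches are stable under $\ZZ/3$, which acts by scalars on the tangent plane $k^\vee\otimes\hat e$. So $M_e^\circ$ has a stable component, and it is irreducible.
\end{proof}

\begin{lemma}\label{lem:meets}
Every component of $\Sigma'$ contains a component of $M_e$ for some flex $e$ of $c$.
\end{lemma}

\begin{proof}
The planes of a component $\Sigma_1$ sweep out a divisor in $Y$, since a threefold covered by a two-dimensional family of planes is a $\PP^3$. This divisor is ample, so some $P\in\Sigma_1$ contains a point $z$ of the curve $Y\cap\PP(N)$. If $z$ is a flex, then $\Sigma_1$ meets $\Sigma_z$, and we are done.

Suppose that $z$ is not a flex. On $P$ we have $c=-g$, so the restriction of $c$ to the projection of $P$ in $N$ is invariant under translation by $z$. This projection must then be $\sn z$. Hence $P=\sn{z,k}$ for a line $k\subset B$. Both sheets of $\Sigma$ at $P$ contain $E_k$, so $E_k\subset\Sigma_1$. Finally, $E_k$ meets $\Sigma_e$ for every flex $e$ of $c$.
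\end{proof}

\begin{proof}[Proof of Theorem C(2)]
By Proposition \ref{prop:nonsplit} we may assume that $Y$ is split, as it is when $X$ is the Fermat cubic. The point $o$ has rank one, so it lies in $N$ or in $N'$. A smooth plane cubic with a point of rank one is a Fermat cubic. After possibly changing the splitting, we are therefore in one of two cases.

\emph{Case 1: $c$ is a Fermat cubic.} For a flex $e$ of $c$, the point $\hat e$ has rank one. So every Eckardt point $u$ of $T_e$ is an Eckardt point of $Y$, and the two sheets along $E_{\sn{e,u}}$ are $\Sigma_e$ and $\Sigma_u$. Hence $\Sigma'\cap\Sigma_e\subset M_e^\circ$.

If $B$ is the Fermat surface, which happens exactly when $X$ is the Fermat cubic, then $\Sigma'=\emptyset$ by Lemmas \ref{lem:Mcirc} and \ref{lem:meets}. Otherwise choose a line $k\subset B$ with at most one Eckardt point. At least one sheet along $E_k$ belongs to a component $\Sigma_0$ of $\Sigma'$. This component meets $\Sigma_e$ for all nine flexes $e$, so it contains all nine irreducible curves $M_e^\circ$. By Lemma \ref{lem:meets}, $\Sigma'=\Sigma_0$.

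\emph{Case 2: the equation of $Y$ is $c+c'+t^3$, and neither $c$ nor $c'$ is a Fermat cubic.} By additivity of ranks, the Eckardt points of $Y$ are the flexes $e$ of $c$ and the flexes $e'$ of $c'$. The Eckardt points of $T_e$ are the $e'$ and the three points $u\in Y\cap\sn{\hat e,o}$, and symmetrically for $T_{e'}$. By Lemma \ref{lem:Mcirc}, all the curves $M_e^\circ$ and $M_{e'}^\circ$ are irreducible. By Lemma \ref{lem:meets}, each component of $\Sigma'$ contains some $M_e^\circ$ or some $E_{\sn{e,u}}$.

The curve $\Sigma_e\cap\Sigma_{e'}$ consists of the planes $\sn{e,e',r}$, with $r$ on the Fermat cubic $Y\cap\sn{\hat e,\hat e',o}$. When $r$ is a flex, $\Sigma$ has a third smooth sheet at this plane. This sheet contains the second branch of $M_e$ and the second branch of $M_{e'}$. The lists of Eckardt points identify these branches:
\begin{itemize}
\item for $r\in\sn{\hat e,\hat e'}$ they lie on $M_e^\circ$ and $M_{e'}^\circ$;
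\item for $r=u\in\sn{\hat e,o}$ they lie on $E_{\sn{e,u}}$ and $M_{e'}^\circ$.
\end{itemize}
Fix $e'$. The unique component of $\Sigma'$ containing $M_{e'}^\circ$ then contains every $M_e^\circ$ and every $E_{\sn{e,u}}$. So it equals $\Sigma'$.
\end{proof}

\section{The Surface $V$}\label{sec:V}

We give $\tV$ the scheme structure used in \cite[\S5]{gk2}, where it is credited to Kuznetsov. It is defined in the flag variety by the condition that $f|_\Pi$ be a multiple of the cube of an equation of $\ell$. Equivalently, inside $\pi:\PP(\cQ_F)\to F$, where $\OO(-1)=\Pi/\ell$, it is the zero scheme of a section of a rank five bundle with graded pieces
\begin{equation}\label{eq:bundle}
\Sym^2\cU_F^\vee\otimes\OO(1)\qquad\text{and}\qquad\cU_F^\vee\otimes\OO(2).
\end{equation}

A plane of $Y$ does not contain $o$. So it is the graph of a linear form $t$ on a plane $\Pi\subset W$, with $t^3=-f|_\Pi$. As in \cite{mboro}, the map $P\mapsto(P\cap W,\Pi)$ therefore makes $\{P\in\Sigma:P\not\subset X\}$ a $\ZZ/3$-torsor over the open set $\{\Pi\not\subset X\}$ of $\tV$.

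\begin{proposition}\label{prop:class}
The scheme $\tV$ is reduced of pure dimension two, and $\pi_*[\tV]=21\cc_2$ in $\CH^2(F)$.
\end{proposition}

\begin{proof}
The above open set is reduced of pure dimension two by Proposition \ref{prop:local}. Its complement is the union of the $P^\vee$, for the finitely many planes $P\subset X$. At $(\{\lambda=0\},P)$, the differential of the equations in the flag variety has cokernel $R_3/[\lambda^3]$, which is zero for general $\lambda$. So $\tV$ is a generically reduced local complete intersection surface, hence reduced.

Put $\zeta=\cc_1(\OO(1))$. By \eqref{eq:bundle},
\[
[\tV]=\bigl(\zeta^3+3H\zeta^2+(2H^2+4\cc_2)\zeta+4H\cc_2\bigr)\bigl(4\zeta^2+2H\zeta+\cc_2\bigr).
\]
We have $\pi_*\zeta^3=1$, $\pi_*\zeta^4=-H$ and $\pi_*\zeta^5=\cc_2$. So the push-forward is $4\cc_2-14H^2+(14H^2+17\cc_2)=21\cc_2$.
\end{proof}

\begin{lemma}\label{lem:first}
For general $P\in\Sigma_0$, the line $\ell=P\cap W$ is of first type.
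\end{lemma}

\begin{proof}
Suppose not, and write $\ell=\sn{u,w}$ with $uw=0$. As $P$ is not special, the kernel of $I_P\to\Sym^2\ell^\vee$ has a basis $q_o=t^2$, $q_n=th$, with $h|_\ell\neq0$. The vectors $h\otimes o-t\otimes n$ define a line field on an open set of $\Sigma_0$.

Along an integral curve, a section $x$ of $\ell$ satisfies $x'\equiv-h(x)m$ modulo $\ell$, where $m\in W$ and $o+m\in P$. Also $n\ell\ell=0$ and $nmx=h(x)/2$. So differentiating $uw=0$ and evaluating at $n$ gives $h(u)h(w)=0$. Say $h(u)=0$. Then the point $u$ is fixed along the integral curve, and $\ell$ sweeps out a cone with vertex $u$ whose tangent plane along $\ell$ is $\Pi$.

Write the tangent hyperplane section of $X$ at $u$ as $x_0Q+C=0$, with $Q$ a quadric and $C$ a cubic on $\PP^3$. The cone is the cone over an arc $\gamma\subset\PP^3$. Since $X\cap\Pi=3\ell$, each tangent line of $\gamma$ lies on $Q=0$, and meets $C=0$ in one point with multiplicity three. The second property is impossible for a planar arc, so $\gamma$ spans $\PP^3$. Differentiating the first property gives $Q(\gamma,\gamma^{(i)})=0$ for $i\leq3$. So $\gamma$ lies in the kernel of $Q$, and $Q=0$.

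Thus the general plane of $\Sigma_0$ contains one of the finitely many Eckardt points, contrary to the definition of $\Sigma_0$.
\end{proof}

The next lemma is due to Mboro \cite{mboro} when $\Sigma$ is smooth. We need it across the singular points, and we give a different proof.

\begin{lemma}\label{lem:cotangent}
Let $\cE$ and $\cQ$ be the tautological sub- and quotient bundles on $\Sigma$. There is a $\ZZ/3$-equivariant isomorphism
\[
\Omega^1_\Sigma\cong\operatorname{coker}\bigl(\cQ\xrightarrow{\ q\ }\Sym^2\cE^\vee\bigr)\otimes\det\hW^\vee.
\]
\end{lemma}

\begin{proof}
Each $I_P$ is base point free, so on $\PP(\cE)$ we have the exact Koszul complex
\[
0\to\wedge^4\cQ(-5)\to\wedge^3\cQ(-3)\to\wedge^2\cQ(-1)\to\cQ(1)\to\OO(3)\to0.
\]
Push it forward to $\Sigma$. The middle term has no direct images, and the first two terms have only $R^2$. By relative duality we obtain an equivariant isomorphism in the derived category
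\[
[\Sym^2\cE\to\cQ^\vee]\otimes\det\hW\ \cong\ [\cE^\vee\otimes\cQ\to\Sym^3\cE^\vee].
\]
The left map is the transpose of $q$. The right map is, up to a constant, the differential of the equations of $\Sigma$. Now dualise and take cokernels.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem C, the components of $\tV$ are the $P^\vee$ and the images of the $\Sigma_e$ and of $\Sigma_0$. We compute their degrees over their images in $F$.

The planes $P^\vee$ embed in $F$. The three surfaces $\Sigma_e$ above a Galois point $x$ give a single component, which maps isomorphically onto $F(T_x)$. For $e\in X$, the component parametrises a point of the smooth cubic surface $F_e$ together with an asymptotic direction there, so it has degree two over $F_e$.

A line of first type has a single tangent plane, hence at most one preimage in $\tV$. So by Lemma \ref{lem:first}, $\Sigma_0/(\ZZ/3)$ maps birationally onto a surface $V_0$, which differs from all the previous ones. The class formula now follows from Proposition \ref{prop:class}. The irreducibility criterion also follows, because a cubic fourfold with an Eckardt point contains planes, and the Fermat cubic contains more than one.

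It remains to study the canonical map. Fix a generator of $\det\hW^\vee$. Lemma \ref{lem:cotangent} attaches to each quadric $q\in\Sym^2\hW^\vee$ a K\"ahler differential $\omega(q)$ on $\Sigma$, hence a holomorphic one-form on a resolution of $\Sigma_0$. Both $t$ and $\det\hW^\vee$ have weight one for $\ZZ/3$. So the two-forms
\[
\omega(q)\wedge\omega(th),\qquad q\in\Sym^2W^\vee,\ h\in W^\vee,
\]
are invariant, and they descend to any smooth projective model of $V_0$.

At a general $P\in\Sigma_0$ the cotangent space is $\Sym^2P^\vee/I_P$, and $\Sym^2W^\vee$ surjects onto it. Since $\ell$ is of first type, this space equals $tP^\vee/\sn{t^2}\cong\ell^\vee$. Hence $\omega(q)\wedge\omega(th)$ vanishes at $P$ for all $q$ if and only if $h|_\ell=0$. So the canonical image of a general point of $V_0$ determines $\ell$, and the canonical map is birational.
\end{proof}

\begin{proof}[Proof of Theorem B]
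Under the hypotheses, $Y$ has no Eckardt point. By Lemma \ref{lem:cone} there is no cone curve either. So $\Sigma$ is irreducible with isolated singularities by Theorem C, and $\Sigma\to\tV$ is \'etale.

(1) Let $P$ be special. As $q_o\neq0$, the space $P+\sn v$ does not contain $o$, so it is a graph over a $\PP^3\subset\PP(W)$. On this $\PP^3$ we have
\begin{equation}\label{eq:cusp}
f=-t^3+y^2z,
\end{equation}
where $y$ is the equation of $P$ and $z|_P=3L$. The forms $t,y,z$ are independent, because $X$ contains no plane. In particular $L\neq0$, so $P$ is an $A_n$ point. Moreover $X\cap\PP^3$ is a cone over a cuspidal cubic, singular along $P\cap W$. Conversely, every such cone has an equation \eqref{eq:cusp}, and so gives a singular point of $\tV$.

By adjunction and \eqref{eq:bundle}, $K_{\tV}=3\zeta+3H$. The section $f|_\Pi$ trivialises $3\zeta$ on $\tV$, so $K_{\tV}=3H$.

The map $\Sym^2\cU_F\to\cQ_F^\vee$ has rank at least two everywhere. So on the scheme $S$ there is an exact sequence of vector bundles
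\begin{equation}\label{eq:S}
0\to J\to\Sym^2\cU_F|_S\to\cQ_F^\vee|_S\to\cN^\vee\to0.
\end{equation}
Here $\cN_\ell=\Lambda_\ell/\ell$, and $\Lambda_\ell$ is the $\PP^3$ tangent to $X$ along $\ell$. Consider
\[
\theta:\cU_F|_S\to\Sym^2\cN^\vee,\qquad x\mapsto(n\mapsto xnn).
\]
It is nowhere zero, since otherwise $X\cap\Lambda_\ell$ would be a union of planes. The fibre of $\tV\to F$ over $\ell\in S$ is the base scheme of $\theta(\ell)$ in $\PP(\cN_\ell)\cong\PP^1$. Over a line of first type, the fibre is at most a reduced point. So $\tV\to V$ is finite and birational, which proves (1).

(2) Let $Z\subset S$ be the scheme where $\theta$ has rank one. The fibres of $\tV\to V$ have length two over $Z$ and length one elsewhere. A line $\ell$ lies in $Z$ exactly when it is the singular line of a section $X\cap\PP^3$ which is a cone over a singular plane cubic. This cubic is integral, as $X$ contains no plane. By the proof of (1), the singular points of $\tV$ lie over $Z$ and correspond to the cuspidal cones. Hence $V$ is smooth away from $Z$ and non-normal at each point of $Z$.

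A singular integral curve of degree three in $F$ spans a plane. This plane lies in $\G(2,6)$, which is cut out by quadrics. The lines of the curve cannot sweep out a plane in $X$, so they pass through a fixed point and lie in a fixed $\PP^3$. Thus these curves are in bijection with the points of $Z$.

We now show that $Z$ is finite. The discriminant gives $J^2\cong(\det\cU_F|_S)^2$. So \eqref{eq:S} yields, with rational coefficients,
\[
\cc_1(\cN^\vee)=H,\qquad\cc_2(\cN^\vee)=3H^2-5\cc_2.
\]
Suppose that $Z$ contains an irreducible curve, of degree $d>0$. On its normalisation let $A=\ell/\ker\theta$, a line bundle. Locally the plane cubics have equations $yQ+C$, with $Q\in\Sym^2\cN^\vee\otimes A^{-1}$, and with $C\in\Sym^3\cN^\vee$ well defined modulo $Q$.

The resultant of $Q$ and $C$ is a section of $(\det\cN^\vee)^6\otimes A^{-3}$. It vanishes nowhere, because the cubics are integral. So $\deg A=2d$. The discriminant of $Q$ is a section of $(\det\cN^\vee)^2\otimes A^{-2}$, of degree $-2d$, so it is zero. All the cubics are then cuspidal, and $\tV$ has infinitely many singular points. This contradicts (1).

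(3) The scheme $S$ is Cohen--Macaulay, and $Z$ has the expected codimension in it. By the Porteous formula \cite[Theorem 14.4]{fulton}, the length of $Z$ is
\[
\int_S\cc_2(\Sym^2\cN^\vee-\cU_F)=\int_S\bigl(6H^2+4\cc_2(\cN^\vee)-\cc_2\bigr)=\int_S(18H^2-21\cc_2).
\]
By Theorem \ref{thm:known}(3), this equals $18\cdot315-21\cdot90=3780$.

(4) The set $S\cap V$ is the zero locus of the resultant of $\theta$. This is a section of $(\det\cU_F^\vee)^2\otimes(\det\cN^\vee)^4$, of numerical class $6H$. It vanishes on no component of $S$, because $V$ is irreducible and $V\not\subset S$ by Lemma \ref{lem:first}. The preimage of $S\cap V$ in $\tV$ is the zero locus of the determinant of $\Sym^2\ell\to(W/\Pi)^\vee$. It has the ample class $2H-\zeta$, so it is connected.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $f=\sigma^3+g$ be cyclic, and put $T=\{g=0\}$. A general line of second type on $T$ has a tangent plane on which $g=y^2z$, with $y,z$ independent. Together with the Galois point, this plane spans a $\PP^3$ on which $f=\sigma^3+y^2z$. So $F$ contains infinitely many cuspidal curves of degree three.

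Planes in $X$ project to planes meeting $T$ in a triple line, and a general $T$ has none of these. So the general cyclic cubic contains no plane, and the second hypothesis of Theorem B does not follow from the first.
\end{remark}

\begin{remark}
The Fermat cubic has 405 planes, 45 Eckardt points and 6 Galois points, so $V$ has 456 components. The surfaces $P^\vee$, $F_e$, $F(T_x)$ have degrees $1$, $3$, $45$. Taking degrees in Theorem A gives
\[
405+2\cdot45\cdot3+6\cdot45=945=21\cdot45.
\]
\end{remark}

\end{document}
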